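\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Nonlinear Beltrami equation and the general $\tau$-function
of the Whitham hierarchy in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdanov and Konopelchenko showed that the action of the nonlinear Beltrami
equation in a disc or an annulus is a dispersionless $\tau$-function. We extend
this to Riemann surfaces of any genus with any number of punctures, and we prove
the converse: if there is at least one puncture, every holomorphic
$\tau$-function is locally such an action, up to affine terms. For the
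dispersionless KP hierarchy we find a necessary and sufficient condition for a
formal solution to be an action in a given disc. Without punctures, the converse
holds in genera $g\le2$ and $g\ge8$, holds near a general curve in genera
$5,6,7$, and fails in genera $3$ and $4$.
\end{abstract}

\section{Introduction}

The dispersionless KP (dKP) and Toda hierarchies are the simplest cases of
Krichever's universal Whitham hierarchy \cite{Kr}, which describes deformations
of punctured Riemann surfaces. Their solutions are encoded in a single function
$F$ of the times, the (logarithm of the) $\tau$-function.

One way to produce solutions is the quasiclassical $\dbar$-dressing method
\cite{KMR,KM,KMM}. It starts from the nonlinear Beltrami equation
\be
S_{\bar z}=W(z,\bar z,S_z),
\label{Bel}
\ee
where the $\dbar$-data $W$ are holomorphic in the last argument. Bogdanov and
Konopelchenko \cite{BK} proved that the action of (\ref{Bel}), taken on a
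solution, is a $\tau$-function of the dKP or the dispersionless Toda hierarchy.
They later treated the BKP case \cite{BKP}. These results concern genus zero,
take the existence of the solution as given, and leave open which
$\tau$-functions are obtained.

Other formulae for $F$ are known for special classes of solutions: for algebraic
orbits in all genera \cite{Kr}, and for non-degenerate solutions in genus zero
\cite{TTT}. In genus zero every solution is also known to satisfy, formally, some
Riemann--Hilbert problem \cite{TT,TTT}. For curves without punctures, Hurtubise
\cite{Hu} showed that an integrable system of Jacobians comes from a symplectic
surface, under an additional hypothesis called the rank two condition. Sawon
\cite{Sa} established this condition for compact Lagrangian fibrations over
projective space by global arguments. A cubic action of Kodaira--Spencer type on
a closed curve appears in \cite{DV}, and deformations of curves in a foliated
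symplectic surface are studied in \cite{KS}.

Here we show that the action formula gives the \emph{general} local holomorphic
$\tau$-function. Let $g$ be the genus and $N$ the number of punctures.
Proposition~\ref{direct} extends the theorem of \cite{BK} to all $g$ and $N$, and
includes local existence of the solution. Proposition~\ref{converse} proves the
converse for all $g$ and all $N\ge1$, with no reduction or non-degeneracy
assumption, and gives a formula for $W$. Proposition~\ref{KP} characterizes the
formal dKP solutions that are actions in a prescribed disc.
Propositions~\ref{closed} and \ref{counter} treat $N=0$. They show in particular
that Hurtubise's hypothesis is automatic for $g\ge8$, and that the converse is
false for $g=3,4$.

All statements are local in the times. For $N=0$ and $g=5,6,7$ we leave open the
case of families consisting entirely of hyperelliptic, trigonal or plane quintic
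curves.

\section{The action on a Riemann surface}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with $N\ge0$ punctures
$P_\alpha$. Fix local coordinates $z_\alpha^{-1}$ at the punctures, defined near
disjoint closed discs $\{|z_\alpha|\ge1\}$. Let $G$ be the complement of these
discs, and let $a_j,b_j$ be a canonical basis of cycles lying in $G$. For $r<1$
close to $1$, let $G_r\subset G$ be the compact complement of the open discs
$\{|z_\alpha|>r\}$. If $N=0$, then $G=G_r=\Sigma$.

The space of times $T$ is the Banach space of bounded holomorphic differentials
on $G$. A point $t\in T$ plays the role of $dS_0$ in \cite{BK}, and $\p_h$
denotes the derivative along $h\in T$. Let $Z$ be the space of smooth closed
$1$-forms on $\Sigma$ with zero $a$-periods. By the bilinear relations,
\be
\iint_\Sigma\xi_1\wedge\xi_2=0,\qquad \xi_1,\xi_2\in Z.
\label{bil}
\ee

\subsection{Definition of the $\tau$-function}

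Let $\mu$ be a smooth Beltrami differential supported in $G_r$, with $|\mu|<1$.
Denote by $\Sigma_\mu$ the Riemann surface whose $(1,0)$-forms are the multiples
of $\zeta=dz+\mu\,d\bar z$. Unless stated otherwise, the superscripts $1,0$ and
$0,1$ refer to $\Sigma$.

\begin{lemma}\label{linear}
The map $\xi\mapsto\xi^{0,1}-\mu\xi^{1,0}$ is a bijection from $Z$ onto the smooth
$(0,1)$-forms. It is also an isomorphism between the corresponding spaces of
H\"older class $C^{m,1/2}$, $m\ge1$.
\end{lemma}
\textbf{Proof}
Up to a bundle isomorphism, the map takes the $(0,1)$-part of $\xi$ on
$\Sigma_\mu$. On that surface any $(0,1)$-form equals $\dbar u+\bar\vartheta$ with
$\vartheta$ holomorphic, so it is the $(0,1)$-part of the closed form
$du+\bar\vartheta$. Such a closed form is unique up to a holomorphic differential,
and exactly one choice has zero $a$-periods. The H\"older version follows from the
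Schauder estimates for $\dbar$. QED

\medskip
For $k\in T$ there is therefore a unique $\wt k\in Z$ with
$\wt k^{0,1}-\mu\wt k^{1,0}=\mu k$. The form $\omega_k=k+\wt k$ is holomorphic on
$G\subset\Sigma_\mu$. Put
\be
\Pi_\mu(h,k)=\frac1{2\pi\ii}\iint_G h\wedge\wt k,\qquad h,k\in T.
\label{Pi}
\ee
A \emph{holomorphic family} $\mu(t)$ is one that is holomorphic in $t$ in every
$C^m$-norm and has its supports in a fixed $G_r$. By Lemma~\ref{linear}, the forms
$\wt k$ and $\omega_k$ then depend holomorphically on $t$.

\medskip\noindent
\textbf{Definition.} A holomorphic function $F$ on a ball in $T$ is a
\emph{$\tau$-function} if there is a holomorphic family $\mu(t)$ such that
\be
\p_h\p_kF(t)=\Pi_{\mu(t)}(h,k),\qquad h,k\in T.
\label{tau}
\ee

This is the usual notion in a coordinate-free form. If $k$ is an Abelian
differential with poles at the punctures, then $\omega_k$ is the differential on
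$\Sigma_\mu$ with the same principal parts and $a$-periods. The bilinear relations
turn (\ref{Pi}) into
$$
\frac1{2\pi\ii}\oint_{b_j}\wt k,\qquad
\frac1{2\pi\ii}\oint_{|z_\alpha|=1}z_\alpha^n\,\wt k,\qquad
\int_{P_1}^{P_\alpha}\wt k,
$$
when $h$ is a normalized differential of the first, second or third kind,
respectively. Up to the normalization of the times and the subtraction of their
constant values on $\Sigma$, these are the second derivatives of the
$\tau$-function of \cite{Kr}. (We use only the times attached to single-valued
differentials.) For $g=0$ they are generalized Grunsky coefficients
\cite{Teo,TTT}. For $N=0$, condition (\ref{tau}) says that the Hessian of $F$ is
the period matrix of $\Sigma_{\mu(t)}$ minus that of $\Sigma$, divided by
$2\pi\ii$.

\medskip\noindent
\textbf{Remark 1.} Writing the curves as $\Sigma_{\mu(t)}$ is no restriction. Take
a holomorphic family of curves with coordinates $z_\alpha$ on fixed discs, and let
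$\Sigma$ be one of its members. The charts of the family give local
identifications of $\Sigma$ with the nearby curves, holomorphic in $t$. Start with
the charts $z_\alpha$ and attach the others one at a time, interpolating by a
cut-off function in the new chart. This gives a diffeomorphism that depends
holomorphically on $t$, and $\mu(t)$ is its Beltrami coefficient.

\subsection{The boundary problem and its action}

By $\dbar$-data we mean a smooth map
$\eta\,dz\mapsto W(z,\bar z,\eta)\,d\bar z$ from $(1,0)$-covectors to
$(0,1)$-covectors. It is defined on a disc bundle around a smooth section, is
holomorphic in $\eta$, and is zero for $z\notin G_r$. Primes denote
$\eta$-derivatives. Let $W_{-1}\,dz\wedge d\bar z$ be a smooth primitive,
$W_{-1}'=W$, which is also zero outside $G_r$. The boundary problem is to find,
for given $t\in T$, a form $\xi\in Z$ such that
\be
\xi^{0,1}=W(t+\xi^{1,0}).
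\label{BP}
\ee
Locally $t+\xi=dS$, and (\ref{BP}) is equation (\ref{Bel}).

\begin{theorem}\label{direct}
Suppose that (\ref{BP}) has a solution $\xi^0\in Z$ at $t=t^0$ on which $|W'|<1$.
Then for $t$ near $t^0$ it has a solution $\xi(t)\in Z$, holomorphic in $t$ and
unique among forms $C^{1,1/2}$-close to $\xi^0$. The function
\be
F_W(t)=-\frac1{2\pi\ii}\iint_G\Bigl(\frac12\,\xi^{1,0}\wedge\xi^{0,1}
-W_{-1}(t+\xi^{1,0})\,dz\wedge d\bar z\Bigr)
\label{action}
\ee
is a $\tau$-function, with $\mu(t)=W'(t+\xi^{1,0})$, and
\be
\p_hF_W=\frac1{2\pi\ii}\iint_G h\wedge\xi .
\label{grad}
\ee
\end{theorem}
\textbf{Proof}
The map $(t,\xi)\mapsto\xi^{0,1}-W(t+\xi^{1,0})$ is holomorphic in each H\"older
class, and its derivative in $\xi$ is the isomorphism of Lemma~\ref{linear}. The
implicit function theorem gives $\xi(t)$ in the class $C^{1,1/2}$. Since $|W'|<1$,
equation (\ref{Bel}) is elliptic, so $\xi(t)$ is smooth. Applying the implicit
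function theorem at each $t$ in $C^{m,1/2}$, and using uniqueness, we see that
$\xi(t)$ is holomorphic in every $C^m$-norm.

Differentiate (\ref{action}) and use (\ref{BP}). The derivative of the last term
of the integrand is $-(h+\p_h\xi^{1,0})\wedge\xi^{0,1}$, and so
$$
\p_hF_W=\frac1{2\pi\ii}\iint_Gh\wedge\xi-\frac1{4\pi\ii}\iint_\Sigma\xi\wedge\p_h\xi .
$$
The second integral vanishes by (\ref{bil}), which proves (\ref{grad}).
Differentiating (\ref{BP}) gives $\p_k\xi^{0,1}-\mu\,\p_k\xi^{1,0}=\mu k$, that
is, $\p_k\xi=\wt k$. Hence (\ref{tau}) follows from (\ref{grad}). QED

\medskip
We call any function obtained in this way a \emph{Beltrami action}. For $g=0$ and
$N=1,2$, formula (\ref{action}) and the computation of (\ref{grad}) are those of
\cite{BK}.

\section{Reconstruction of the $\dbar$-data}

\begin{theorem}\label{converse}
Let $N\ge1$ and let $g$ be arbitrary. Near each point of its domain, every
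$\tau$-function is the sum of a Beltrami action and an affine function of the
times.
\end{theorem}
The proposition follows from Lemmas~\ref{whitham} and \ref{construct} below.

\subsection{The Whitham equations}

\begin{lemma}\label{whitham}
Let $F$ be a $\tau$-function. There are smooth functions $f_{hk}$ on $\Sigma$,
skew and bilinear in $h,k\in T$ and holomorphic in $t$, such that
\be
\p_h\omega_k-\p_k\omega_h=df_{hk}.
\label{f}
\ee
The form $R_{hkl}$ and the function $\gamma_{hkl}$ defined by
$$
R_{hkl}=f_{hk}\omega_l+f_{kl}\omega_h+f_{lh}\omega_k,\qquad
\gamma_{hkl}=\p_hf_{kl}+\p_kf_{lh}+\p_lf_{hk}
$$
are, respectively, holomorphic on $G\subset\Sigma_{\mu(t)}$ and independent of
$z$. If $N\ge1$, the $f_{hk}$ can be chosen so that
\be
f_{hk}=0\ \text{ outside }G_r,\qquad R=0,\qquad\gamma=0.
\label{W}
\ee
\end{lemma}
\textbf{Proof}
Put $\chi=\p_h\wt k-\p_k\wt h\in Z$. The third derivatives of $F$ are symmetric,
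so (\ref{tau}) gives $\iint_Gl\wedge\chi=0$ for all $l\in T$. Taking $l$
holomorphic on $\Sigma$ shows that the $b$-periods of $\chi$ vanish. Thus
$\chi=df_{hk}$, and we normalize $f_{hk}$ to vanish at a fixed point.

The form $R$ is of type $(1,0)$ on $\Sigma_{\mu(t)}$. It is closed, because
$\omega_k\wedge\omega_l=0$ and
$$
dR_{hkl}=\sum_{\rm cyc}(\p_h\omega_k-\p_k\omega_h)\wedge\omega_l
=\sum_{\rm cyc}\p_h(\omega_k\wedge\omega_l).
$$
Hence $R$ is holomorphic. The identity $d\gamma=0$ is immediate from (\ref{f}).

Let $N\ge1$ and normalize by $f_{hk}(P_1)=0$. Take for $l$ a differential of the
third kind with poles at any two points $P,Q\notin\overline G$. Then
$\iint_G l\wedge df_{hk}=0$ says that $f_{hk}(P)=f_{hk}(Q)$. So $f_{hk}$ vanishes
outside $\overline G$. It is holomorphic outside $G_r$, and therefore vanishes
there too. Thus $R$ and $\gamma$ vanish on a non-empty open subset of $G$, and so
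identically. QED

\medskip
With local primitives $\Omega_k$ of $\omega_k$ such that
$f_{hk}=\p_h\Omega_k-\p_k\Omega_h$, the equation $R=0$ is the Whitham equation in
the form (1.12) of \cite{Kr}. For a Beltrami action we have $\wt k=\p_k\xi$, so
(\ref{W}) holds with $f=0$, also when $N=0$.

\subsection{A formula for $W$}

The next proof uses the null foliation of a two-form of rank two. This idea is
taken from \cite{Kr,Hu}. What has to be added is the passage from the leaf space
to the data $W$, and the identification of the action with $F$.

\begin{lemma}\label{construct}
Let $N\ge0$, and let $F$ be a $\tau$-function for which the $f_{hk}$ can be chosen
to satisfy (\ref{W}). Then near each point $F$ is the sum of a Beltrami action and
an affine function.
\end{lemma}
\textbf{Proof}
We may assume that the point is $t=0$, since a shift of $t$ is compensated by a
shift of the argument of $W$. We may also assume $T\ne0$.

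Choose independent $h_1,\dots,h_n\in T$ such that the forms $\omega_{h_A}$ have no
common zero at $t=0$. For $g\ge1$ a basis of holomorphic differentials will do.
For $g=0$ take one differential with a double pole at $P_1$. Let $T_0\subset T$ be
any finite-dimensional subspace containing these vectors. Complete them to a basis
$h_A$ of $T_0$, with coordinates $t_A$, and write $\omega_A=c_A\zeta$ and $f_{AB}$
for the corresponding objects. Let $\dd$ be the total differential on
$G\times T_0$.

\emph{Step 1: a foliation.} Near $G\times\{0\}$ consider the form
\be
\varpi=\sum_Adt_A\wedge\omega_A-\frac12\sum_{A,B}f_{AB}\,dt_A\wedge dt_B
=\theta\wedge\zeta-\varphi,
\label{varpi}
\ee
where $\theta=\sum c_Adt_A$ and $\varphi=\frac12\sum f_{AB}dt_A\wedge dt_B$.
Equation (\ref{f}) gives
\be
\dd\varpi=-\sum_{A<B<C}\gamma_{ABC}\,dt_A\wedge dt_B\wedge dt_C ,
\label{dvarpi}
\ee
so $\varpi$ is closed. The equation $R=0$ means that $\theta\wedge\varphi=0$.
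Since $\theta\neq0$, at each point $\varphi=\theta\wedge\rho$, where $\rho$ is a
combination of the $dt_A$. Thus $\varpi=\theta\wedge(\zeta-\rho)$. The real kernel
of $\varpi$ therefore has constant real codimension $4$. As $\varpi$ is closed,
this kernel is tangent to a foliation.

The form $\varpi$ restricts to zero on $G\times\{0\}$. The radial homotopy in $t$
then gives $\varpi=\dd\lambda$, where
\be
\lambda=\int_0^1\Bigl(\sum_At_A\,\omega_A(st)
-s\sum_{A,B}f_{AB}(st)\,t_A\,dt_B\Bigr)ds .
\label{lambda}
\ee

\emph{Step 2: the data.} Choose smooth $(1,0)$-vector fields $e_A$ on $G$, zero
for $A>n$, with $\sum e_Ac_A=1$ at $t=0$. For example, take
$e_A=\bar c_A/\sum_{B\le n}|c_B|^2$ for $A\le n$. Fix $r<r_1<r_2<1$. Let $X$ be a
small neighbourhood of the zero section in the bundle of $(1,0)$-covectors over
the interior of $G_{r_2}$. Embed it in $G\times T_0$ by
$$
j(z,\eta)=\bigl(z,\ t_A=\eta\,e_A(z)\bigr).
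$$
The terms with $d\eta$ in $j^*\lambda$ cancel because $f_{AB}$ is skew. Hence
$j^*\lambda$ is given by a covector on $\Sigma$ that depends holomorphically on
$\eta$:
\be
\Lambda(\eta)=\int_0^1\Bigl(\eta\sum_Ae_A\omega_A
-s\eta^2\sum_{A,B}f_{AB}\,e_A\,de_B\Bigr)\Big|_{t=s\eta e(z)}\,ds .
\label{Lambda}
\ee
We have $\Lambda(\eta)=\eta\,(dz+\mu(0)\,d\bar z)+O(\eta^2)$. So
$\Lambda^{1,0}$ is invertible on the fibres for small $\eta$, and we define $W$ by
\be
W\bigl(\Lambda^{1,0}(\eta)\bigr)=\Lambda^{0,1}(\eta).
\label{Wdef}
\ee
Outside $G_r$ the $f_{AB}$ vanish and the $\omega_A$ are of type $(1,0)$, so $W=0$
there. Also $W(0)=0$ and $W'(0)=\mu(0)$. Thus Proposition~\ref{direct} applies at
$t=0$, $\xi=0$. Note that $W$ does not depend on $T_0$.

\emph{Step 3: projection along the leaves.} Along the zero section
$j^*\varpi=d\eta\wedge\zeta$, and this form has no real kernel. So, after
shrinking $X$, the submanifold $j(X)$ is transversal to the leaves and has
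complementary dimension. The exponential maps of the leaves give a tubular
neighbourhood of $j(X)$ with a projection $\pi$ onto $X$, whose fibres are small
discs in the leaves. We have $\pi\circ j={\rm id}$ and $\varpi=\pi^*j^*\varpi$.

This neighbourhood contains $G_{r_1}\times B$ for a small ball $B\subset T_0$. On
this set the form $\lambda-\pi^*j^*\lambda$ is closed, and it restricts to zero on
$G_{r_1}\times\{0\}$. Hence
\be
\lambda=\pi^*j^*\lambda+\dd u,\qquad u|_{t=0}=0 .
\label{u}
\ee
Outside $G_r$ we have $\lambda=m(z,t)\,dz$ and $\varpi=\dd m\wedge dz$, so $z$ and
$m$ are constant along the leaves. There $\pi$ preserves $z$, the forms $\lambda$
and $\pi^*j^*\lambda$ coincide, and $u=0$.

\emph{Step 4: solution of the boundary problem.} For small $t\in T_0$ let
$\psi_t(z)\in\Sigma$ be the base point of the covector $\pi(z,t)$. The map $\psi_t$
is close to the identity and equals it outside $G_r$, so it is a diffeomorphism.
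Therefore $\pi(\cdot,t)=\eta_t\circ\psi_t$ for a section $\eta_t$ of $X$. By
(\ref{Wdef}), the $1$-form $\sigma=\Lambda(\eta_t)=\eta_t^*j^*\lambda$ satisfies
$\sigma^{0,1}=W(\sigma^{1,0})$.

Restrict (\ref{u}) to $G_{r_1}\times\{t\}$ and use (\ref{lambda}). This gives
$$
t+\hat\xi=\psi_t^*\sigma+du,\qquad
\hat\xi=\int_0^1\wt t(st)\,ds\in Z,
$$
where $\wt t(st)$ is the form $\wt k$ for $k=t$ and $\mu=\mu(st)$. In particular
$\sigma$ is closed. The maps $\psi_{st}$, $0\le s\le1$, form an isotopy supported
in $G_r$. By the homotopy formula, $\psi_t^*\sigma-\sigma$ is the differential of
a function supported in $G_r$. Consequently
$$
\sigma=t+\xi,\qquad \xi=\hat\xi+dv\in Z,
$$
with $v$ supported in $G_r$.

The form $\xi$ solves (\ref{BP}), and it tends to zero with all its derivatives as
$t\to0$ in $T_0$. So it is the solution of Proposition~\ref{direct}. For any
$h\in T$ we have $\iint_Gh\wedge dv=0$, and (\ref{grad}), (\ref{tau}) give
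$$
\p_hF_W(t)=\frac1{2\pi\ii}\iint_Gh\wedge\hat\xi
=\int_0^1\Pi_{\mu(st)}(h,t)\,ds=\p_hF(t)-\p_hF(0).
$$
This holds for all small $t\in T_0$, and $T_0$ may contain any given vector. By
the identity theorem on complex lines, it holds on a ball in $T$. Hence $F-F_W$ is
affine. QED

\medskip\noindent
\textbf{Remark 2.} Constants can be absorbed into $W_{-1}$. If $\xi_0\in Z$ is
holomorphic outside some $G_r$, then replacing $W(\eta)$ by
$\xi_0^{0,1}+W(\eta-\xi_0^{1,0})$ replaces $\xi$ by $\xi+\xi_0$. By (\ref{grad}),
this adds $\frac1{2\pi\ii}\iint_G t\wedge\xi_0$ to the action, up to a constant.
For $N=0$ every linear function has this form, so the affine term can always be
removed.

\section{Dispersionless KP hierarchy}

For the dKP hierarchy there is a sharper statement, which assumes neither a family
of curves nor convergence in the higher times. Let $\Sigma$ be the sphere,
$G=\{|z|<\varrho\}$, $t=d\sum_{n\ge1}t_nz^n$ and $x=t_1$. The operator
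$D(w)=\sum_{n\ge1} n^{-1}w^{-n}\p/\p t_n$ is the derivative along
$h_w=dz/(w-z)$. A formal $\tau$-function is a power series in the $t_n$ that
satisfies the addition formula \cite{TT}
\be
\sum_{\rm cyc}(z_1-z_2)\,e^{D(z_1)D(z_2)F}=0 .
\label{add}
\ee

We first check that (\ref{tau}) implies (\ref{add}). If $u$ is holomorphic outside
$G_r$ and $u(\infty)=0$, the Cauchy--Green formula gives
\be
\frac1{2\pi\ii}\iint_Gh_w\wedge du=-u(w).
\label{CG}
\ee
Let $p=z+O(z^{-1})$ be the primitive of $\omega_{dz}$. It is a meromorphic
function of degree one on $\Sigma_\mu$. Comparing poles, we find
$\omega_{h_w}=-d\log(p(z)-p(w))$. Then (\ref{CG}) gives
$$
\Pi_\mu(h_v,h_w)=\log\frac{p(v)-p(w)}{v-w},
$$
and (\ref{add}) follows.

\begin{theorem}\label{KP}
Let $F$ be a formal solution of (\ref{add}), and put
$$
s(z,x)=-D(z)F\big|_{t_2=t_3=\dots=0},\qquad p(z)=z+\p_xs(z,0).
$$
Then $F$ is the Taylor series at $t=0$ of a Beltrami action in the disc
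$|z|<\varrho$ if and only if there are $\varrho_0<\varrho$ and $\varepsilon>0$
such that $s$ converges for $|z|>\varrho_0$, $|x|<\varepsilon$, and $p$ is
univalent for $|z|>\varrho_0$.
\end{theorem}
\textbf{Proof}
Suppose $F$ is an action. By (\ref{grad}) and (\ref{CG}), $s$ is the primitive of
$\xi(x\,dz)$ that vanishes at infinity. It is holomorphic in $x$, and in $z$
outside the support of $W$. The function $p$ has degree one on $\Sigma_{\mu(0)}$,
so it is univalent.

Conversely, take $\varrho_0<\varrho_1<\varrho_2<\varrho$. The image of the circle
$|z|=\varrho_1$ under $p$ is an analytic Jordan curve. Hence the restriction of
$p$ to $|z|\ge\varrho_1$ extends to an orientation preserving diffeomorphism
$\hat p$ of the plane. Let $\chi$ be a smooth function equal to $0$ for
$|z|\le\varrho_1$ and to $1$ for $|z|\ge\varrho_2$. Put
$$
S(z,\bar z,x)=x\,\hat p+\chi\cdot\bigl(xz+s(z,x)-x\,p(z)\bigr).
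$$
At $x=0$ we have $S_x=\hat p$, and $|\hat p_z|>|\hat p_{\bar z}|$. So the map
$x\mapsto S_z$ is invertible near $x=0$, uniformly on the closed disc, and
\be
W\bigl(z,\bar z,S_z(z,\bar z,x)\bigr)=S_{\bar z}(z,\bar z,x)
\label{WKP}
\ee
defines $\dbar$-data. They vanish for $|z|\ge\varrho_2$, and
$|W'|=|\hat p_{\bar z}/\hat p_z|<1$ at $x=0$. The form $\xi=d(S-xz)$ solves
(\ref{BP}) for $t=x\,dz$, and $S-xz=s$ near infinity. By (\ref{grad}) and
(\ref{CG}), all first derivatives of $F_W$ and $F$ agree on the $x$-axis.

Both series satisfy (\ref{add}), and this determines them from such data (compare
\cite{CK}). Indeed, letting $z_3\to\infty$ gives
$$
e^{D(z_1)D(z_2)F}=1-\frac{(D(z_1)-D(z_2))\p_xF}{z_1-z_2}.
$$
So each $\p_{t_m}\p_{t_n}F$ is a universal polynomial in the $\p_x\p_{t_k}F$.
Therefore the terms of degree at most $q$ in $t_2,t_3,\dots$ of the first
derivatives determine their terms of degree $q+1$. By induction $F-F_W$ is
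constant, and the constant is absorbed into $W_{-1}$. QED

\medskip\noindent
\textbf{Remark 3.} A convergent series $p$ is always univalent near infinity.
Hence every formal dKP $\tau$-function for which $s$ converges near
$(z,x)=(\infty,0)$ is an action in a sufficiently large disc, with the data
(\ref{WKP}). Proposition~\ref{KP} gives the exact range of admissible radii.

\section{Surfaces without punctures}

Let now $N=0$, so that $T$ is the $g$-dimensional space of holomorphic
differentials. We use its normalized basis $h_A$. The proof of (\ref{W}) in
Lemma~\ref{whitham} is no longer available. We replace it by an argument based on
the equations of the canonical curve.

We use two classical theorems \cite[Ch.~III]{ACGH}. Let $\Gamma$ be a
non-hyperelliptic curve with canonical class $K$, and let $V=H^0(K)$. By Noether's
theorem, the maps ${\rm Sym}^kV\to H^0(kK)$ are surjective. Denote their kernels
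by $I_k$. By Petri's theorem, if $g\ge4$ and $\Gamma$ is neither trigonal nor a
plane quintic, then $I_3=V\cdot I_2$.

\subsection{Completeness of the action formula}

\begin{theorem}\label{closed}
Let $N=0$ and let $F$ be a $\tau$-function. Suppose that one of the following
holds:
\begin{itemize}
\item[(a)] $g\le2$ or $g\ge8$;
\item[(b)] $5\le g\le7$, and at least one of the curves $\Sigma_{\mu(t)}$ is not
hyperelliptic, trigonal or a plane quintic.
\end{itemize}
Then $F$ is a Beltrami action near each point of its domain.
\end{theorem}
\textbf{Proof}
By Lemma~\ref{construct} and Remark~2, it suffices to arrange $R=0$ and
$\gamma=0$. Both are skew in three indices, so they vanish for $g\le2$. Let
$g\ge5$.

\emph{Step 1: reduction to an open set of times.} We may add to $f_{AB}$ any skew
holomorphic functions of $t$. Call $R$ \emph{trivial} at $t$ if
$$
R_{ABC}=\beta_{AB}\omega_C+\beta_{BC}\omega_A+\beta_{CA}\omega_B
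$$
for some skew numbers $\beta_{AB}$. The coordinates of $R_{ABC}$ in the basis
$\omega_A$ are its $a$-periods, which are holomorphic in $t$. Triviality is a
linear condition on them with constant coefficients. So if $R$ is trivial on a
non-empty open set, it is trivial on the whole ball, with $\beta$ holomorphic.
Subtracting $\beta$ from $f$ then gives $R=0$.

Once $R=0$, the form (\ref{varpi}) satisfies $\varpi\wedge\varpi=0$, and hence
$\dd\varpi\wedge\varpi=0$. By (\ref{dvarpi}) this gives $\gamma\wedge\theta=0$,
where $\gamma$ is regarded as a $3$-form on $T$. It is independent of $z$, while
the covectors $\theta$ span $T^*$ as $z$ varies. Since $g\ge4$, it follows that
$\gamma=0$. It remains to prove that $R$ is trivial on some open set.

\emph{Step 2: a sufficient condition.} Fix $t$ and put $\Gamma=\Sigma_{\mu(t)}$.
In the rest of this proof, types and $\dbar$ refer to $\Gamma$. Define Beltrami
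differentials $\kappa_A$ on $\Gamma$ by letting $\kappa_A\zeta$ be the
$(0,1)$-part of $\p_A\zeta$. Then the $(0,1)$-part of $\p_A\omega_B$ is
$\kappa_A\omega_B$, and (\ref{f}) gives
\be
\dbar f_{AB}=\kappa_A\omega_B-\kappa_B\omega_A .
\label{dbarf}
\ee
Write $\langle\kappa,q\rangle$ for the Serre pairing with $q\in H^0(2K)$. By
(\ref{bil}) and (\ref{tau}),
\be
\langle\kappa_A,\omega_B\omega_C\rangle=\iint_\Sigma\omega_C\wedge\p_A\omega_B
=2\pi\ii\,\p_A\p_B\p_CF .
\label{cubic}
\ee
This expression is symmetric; it is the Donagi--Markman cubic \cite{DM}. It
defines a linear functional $\mathcal C$ on ${\rm Sym}^3V$ with
$\mathcal C(\omega_AQ)=\langle\kappa_A,Q|_\Gamma\rangle$ for
$Q\in{\rm Sym}^2V$. In particular, $\mathcal C$ annihilates $V\cdot I_2$.

We claim that $R$ is trivial at $t$ if there is a linear functional $\nu$ on
$H^0(3K)$ such that
\be
\nu(\omega_Aq)=\langle\kappa_A,q\rangle\qquad\text{for all $A$ and all }q\in H^0(2K).
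\label{nu}
\ee
Indeed, by Serre duality $\nu$ is represented by a smooth $(0,1)$-form with values
in $-2K$, and $\kappa_A-\nu\omega_A=\dbar v_A$ for smooth vector fields $v_A$. By
(\ref{dbarf}), the function $f_{AB}-(v_A\omega_B-v_B\omega_A)$ is holomorphic, so
it is a constant $\beta_{AB}$. The terms containing $v$ cancel in the cyclic sum
$R_{ABC}$, which proves the claim.

If $\Gamma$ is not hyperelliptic, Noether's theorem shows that $\nu$ exists as soon
as $\mathcal C$ annihilates $I_3$.

\emph{Step 3: the general case.} Suppose that one curve of the family is not
hyperelliptic, trigonal or a plane quintic. This is an open condition. On the
corresponding open set $I_3=V\cdot I_2$, so $\nu$ exists and the proof is
complete.

Otherwise $g\ge8$. Plane quintics have genus $6$, so on some open set of times the
curves are all hyperelliptic or all trigonal. The pairs consisting of $t$ and a
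pencil of the relevant degree form an analytic space that is proper and surjective
over this set. Hence, on a smaller open set, there are maps
$E:\Sigma_{\mu(t)}\to\mathbb P^1$ of degree $2$ or $3$ depending holomorphically on
$t$. Let $L=E^*\mathcal O(1)$, so that $dE\in H^0(K+2L)$. The derivative $\p_AE$
is a smooth section of $2L$, and $\dbar(\p_AE)=\kappa_A\,dE$. By Stokes' theorem,
\be
\langle\kappa_A,q\rangle=0\qquad\text{for }q\in\mathcal N:=dE\cdot H^0(K-2L).
\label{N}
\ee
The space $\mathcal N$ consists of the quadratic differentials that vanish on the
ramification divisor of $E$.

\emph{Step 4: hyperelliptic curves.} Split each $H^0(kK)$ into its even and odd
parts under the hyperelliptic involution. The space $V$ is odd. The even part of
$H^0(2K)$ is the image of ${\rm Sym}^2V$, and the odd part is $\mathcal N$. The
canonical image is a rational normal curve, whose ideal is generated by quadrics.
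So $\mathcal C$ descends to the image of ${\rm Sym}^3V$, which is the odd part of
$H^0(3K)$. Extend it by zero on the even part, and call the result $\nu$. Then
(\ref{nu}) holds for even $q$ by construction. For odd $q$ both sides vanish, by
(\ref{N}).

\emph{Step 5: trigonal curves.} We use the standard description of the canonical
model \cite[Section 6]{Sch}. It lies on a rational normal scroll of type $(m,n)$,
where $m+n=g-2$ and $m,n\ge(g-4)/3$. The ideal of the scroll is generated by
quadrics, and its ruling cuts out the fibres of $E$. Let $\mathcal P_k$ be the
space of forms of degree $k$ in the two basic sections of $L$. Then
$V=x\mathcal P_m\oplus y\mathcal P_n$, where $x,y$ are homogeneous coordinates on
the lines of the ruling. The degree $k$ part of the coordinate ring of the scroll
is $\bigoplus_{i+l=k}x^iy^l\mathcal P_{im+ln}$. The curve has an equation
$$
\Phi=\sum_{i+l=3}\phi_{il}\,x^iy^l=0,\qquad \phi_{il}\in\mathcal P_{im+ln-(g-4)},
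$$
and modulo the ideal of the scroll $I_3=\Phi\cdot\mathcal P_{g-4}$.

The functional $\mathcal C$ descends to the coordinate ring of the scroll. Since
$g\ge8$, we have $m,n\ge2$. The elements of $\Phi_x\mathcal P_{n-2}$ and
$\Phi_y\mathcal P_{m-2}$ are quadrics, and we claim that their restrictions to
$\Gamma$ lie in $\mathcal N$. In the chart $y=1$ the Poincar\'e residue
$dE/\Phi_x$ is regular and nowhere zero on $\Gamma$, and $\Phi_y=-x\Phi_x$ on
$\Gamma$. So $\Phi_x$ and $\Phi_y$ are both divisible by $dE$. The chart $x=1$ is
symmetric, and the claim follows.

By (\ref{N}), $\mathcal C$ annihilates the products of these quadrics with $V$.
The space $\mathcal P_{g-4}$ is spanned by $\mathcal P_m\mathcal P_{n-2}$, and
also by $\mathcal P_n\mathcal P_{m-2}$. Euler's identity
$3\Phi=x\Phi_x+y\Phi_y$ now gives
$$
\Phi\,\mathcal P_{g-4}\subset
(x\mathcal P_m)(\Phi_x\mathcal P_{n-2})+(y\mathcal P_n)(\Phi_y\mathcal P_{m-2}).
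$$
Thus $\mathcal C$ annihilates $I_3$, and $\nu$ exists. QED

\medskip\noindent
\textbf{Remark 4.} A $\tau$-function with $N=0$ is the prepotential of a local
Lagrangian fibration by Jacobians \cite{DM}. The form (\ref{varpi}) with
$\gamma=0$ is the pull-back of the symplectic form by a suitably translated Abel
map, and $R=0$ is the rank two condition of \cite{Hu}. The proof above shows that
this condition is automatic in cases (a) and (b), with no compactness assumption
on the base. The passage from $\mathcal C$ to $\nu$ is in the spirit of Donagi's
symmetrizer argument \cite{Do}.

\subsection{Exceptional genera}

\begin{theorem}\label{counter}
Let $N=0$ and let $\Sigma$ be any non-hyperelliptic curve of genus $3$ or $4$.
There is a $\tau$-function with $\mu(0)=0$ that is not a Beltrami action in any
neighbourhood of $t=0$.
\end{theorem}
\textbf{Proof}
Consider first an action $F$ with zero Hessian at $t=0$. By Torelli's theorem
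there is an isomorphism from $\Sigma_{\mu(0)}$ to $\Sigma$ that carries $\omega_h$
to $\pm h$, with one sign for all $h$. So the two curves have the same spaces
$I_k$. Write $\omega_h=c\,\zeta$. Then $\p_h\mu=W''c$, and (\ref{cubic}) becomes
\be
2\pi\ii\,\p_h^3F=\iint_\Sigma W''c^3\,dz\wedge d\bar z .
\label{third}
\ee
Hence the third derivative of $F$ at $0$ annihilates $I_3$.

We also recall that the curves near $\Sigma$ form a holomorphic family
$\Sigma_\mu$ with $\mu$ in a ball of dimension $3g-3$. Its period map is an
embedding with conormal space $I_2$ at $\Sigma$, by Noether's theorem. Therefore
a holomorphic germ $F$ with zero Hessian at $0$ is a $\tau$-function whenever its
Hessian takes values in the image of $\mu\mapsto\Pi_\mu$.

\emph{Genus $4$.} This image is a smooth hypersurface, so we have one second order
equation for $F$. Its linearization at zero is $Q(\p)F=0$, where $Q$ spans $I_2$.
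Choose linear coordinates in which $Q(\p)$ contains $\p_1^2$. Let $P$ be a cubic
form with $Q(\p)P=0$. The Cauchy--Kovalevskaya theorem gives a solution $F$ with
the same Cauchy data as $P$ on $t_1=0$. Its Taylor series has no terms of degree
at most $2$. Its cubic term solves the linearized equation with these Cauchy data,
and so equals $P$. Such forms $P$ make up a space of dimension $20-4=16$. The
cubic forms annihilating $I_3$ make up a space of dimension $\dim H^0(3K)=15$. So
some of these $\tau$-functions are not actions.

\emph{Genus $3$.} The image is open, so every homogeneous quartic polynomial $F$ is
a $\tau$-function near $0$. Suppose it is an action. Since $\p_h\mu=W''c$, we have
$\kappa_h=\nu\omega_h$, where $\nu$ is a $(0,1)$-form on $\Sigma_{\mu(0)}$ with
values in $-2K$ that does not depend on $h$. The third derivative of $F$ vanishes
at $0$. By (\ref{cubic}), Noether's theorem and Serre duality, $\nu=\dbar U$ for a
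smooth section $U$ of $-2K$.

The forms $\p_h\omega_h$ and $d(U\omega_h^2)$ lie in $Z$ and have the same
$(0,1)$-part on $\Sigma_{\mu(0)}$. By Lemma~\ref{linear} they are equal. Locally
$U\omega_h^2=uc^2$ with $u$ independent of $h$, and so $\p_hc=(uc^2)_z$.
Differentiating (\ref{third}) once more, we obtain at $t=0$
$$
2\pi\ii\,\p_h^4F=\iint_\Sigma\Bigl(W'''c^4
+3W''\bigl(u_z\,c^4+\tfrac12u\,(c^4)_z\bigr)\Bigr)dz\wedge d\bar z .
$$
The right-hand side is a linear functional of $\omega_h^4\in H^0(4K)$. Therefore
$Q(\p)F=0$, where $Q\in I_4$ is the equation of the plane quartic $\Sigma$. Any
quartic polynomial with $Q(\p)F\ne0$ is thus a $\tau$-function that is not an
action. QED

\end{document}
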